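# Matroid components from minimal dependent intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aprile and Ronco proved that finding the connected components of an $n$-element matroid takes $\Theta(n\log n)$ independence queries. We give a simpler proof. The algorithm keeps the elements in a row, grouped by colour, and repeatedly takes a minimal dependent interval. If its ends have the same colour, it deletes one of them. Otherwise it merges the two colours. Correctness follows from one application of the circuit elimination axiom. We recover the exact query bound of Aprile and Ronco, and a single count gives all forms of their lower bound, with the optimal leading constant.

## 1. Introduction

Let $M$ be a matroid of rank $r$ on a set $E$ of $n\ge2$ elements. A *query* asks whether a subset of $E$ is independent. A *circuit* is a minimal dependent set. The *components* of $M$ are the parts of the finest partition of $E$ in which every circuit lies inside one part. Equivalently, they are the ground sets of the connected direct summands of $M$. Let $c$ be their number. Logarithms are to base 2.

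**Theorem 1.** *A deterministic algorithm finds the components of $M$, and so decides whether $M$ is connected, with $O(n\log n)$ queries. For $r\ge1$, the number of queries is at most*
$$
n+(n-r)+(n-c)\bigl(1+\lceil\log r\rceil\bigr). \tag{1}
$$

**Theorem 2.** *Fix $0<p\le1$. Suppose that an algorithm, possibly randomized, finds the components of every $n$-element graphic matroid with probability at least $p$. Then on some such matroid it makes at least $(1-o(1))\,n\log n$ queries with probability at least $p-1/n$. In particular, its worst-case expected number of queries is at least $(p-o(1))\,n\log n$.*

### Previous work

Cunningham [4] and Krogdahl [5] gave algorithms using $O(n^2)$ queries. For partition matroids with $k$ parts, Chakrabarty and Liao [3] gave an $O(n\log k)$ algorithm and noted the counting lower bound $\Omega(n\log k)$.

The best known result for general matroids is the main theorem of Aprile and Ronco [1, Section 3]. They proved Theorem 1, including the bound (1). They also proved an $\Omega(n\log n)$ lower bound for graphic matroids, which holds for deterministic algorithms, for bounded-error algorithms, and for expected cost. I know of no other proof.

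Their upper bound fixes a basis and works in its fundamental graph. A lemma on fundamental circuits turns queries into neighbourhood tests in that graph. An exchange-finding subroutine and a disjoint-set structure then build a spanning forest. Finally, Krogdahl's theorem [5], quoted without proof, identifies the components of the graph with those of the matroid.

### What is new

The contribution is the proof.

* **Upper bound.** One rule, applied to any minimal dependent interval, replaces the steps above. Its analysis uses no reference basis, fundamental graph or exchange lemma, and it does not use Krogdahl's theorem.
* **Lower bound.** The proof in [1] treats deterministic cost, randomized cost, expected cost and odd $n$ in turn. We cover all four with one inequality, using the count of partitions from [3]. For $p=2/3$, this also raises the leading constants in [1] from $1/2$ to $1$ for worst-case cost, and from $1/12$ to $2/3$ for expected cost. Both new constants are optimal.

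Two ideas are retained from earlier work. Binary search for an element of a circuit comes from Nguyen [6] and Chakrabarty, Lee, Sidford, Singla and Wong [2]. Charging searches to merges comes from [1].

The correctness proof uses only the strong circuit elimination axiom, which is one of Whitney's defining axioms for matroids ([8]; see also [7, Section 1.4]):

> **(E)** If $C$ and $D$ are circuits, $e\in C\cap D$ and $f\in C\setminus D$, then there is a circuit $C'$ with $f\in C'\subseteq(C\cup D)-e$.

## 2. Proof of Theorem 1

### The algorithm

Write the elements of $E$ in a row and give each its own colour. An *interval* is a set of consecutive elements of the current row. The elements of the row that have a given colour will always form an interval, called a *block*.

> While the row is dependent, take an inclusion-minimal dependent interval. Let $a$ be its first element and $e$ its last (possibly $a=e$).
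>
> * If $a$ and $e$ have the same colour, **delete** $e$ from the row.
> * Otherwise, move the block of $a$ to just before the block of $e$, and **merge** their two colours.
>
> Output the partition of $E$ into colour classes.

A deleted element stays in its colour class, including when that class is later merged. There are at most $n$ deletions and $n-1$ merges, so the algorithm stops after fewer than $2n$ steps.

### Correctness

*Each colour class lies inside a component.* The interval chosen in a step contains a circuit $D$. By minimality of the interval, $D$ contains both $a$ and $e$. So every merge joins two classes from the same component.

*Each circuit lies inside a final colour class.* Call a circuit *mixed* if it has more than one colour in the final colouring, and suppose that a mixed circuit exists. The initial row contains it, while the final row contains no circuit. Hence some step deletes an element $e$ of a mixed circuit $C$ of the row and leaves a row with no mixed circuit.

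The interval of that step has both ends in one block. So all elements of its circuit $D$ have the colour of $e$. Choose $f\in C$ whose final colour differs from that of $e$. Then $f\notin D$, and (E) gives a circuit $C'$ with
$$
f\in C'\subseteq (C\cup D)-e .
$$
Since $C-e$ is independent, $C'$ meets $D$. Thus $C'$ has both the colour of $f$ and the colour of $e$. It is a mixed circuit that survives the deletion, a contradiction.

By the definition of components, these two statements show that the output is correct.

### Number of queries

Use binary search to find the shortest dependent prefix of the row, and again to find the shortest dependent suffix of that prefix. This interval becomes independent when either end is removed, so it is minimal. Each step therefore costs $O(\log n)$ queries, and the total is $O(n\log n)$.

To get the exact bound (1), we make the same steps without repeating work. Let $P$ be the part of the row before $e$. It is independent, so $|P|\le r$.

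* *Finding $e$.* Scan the row from left to right, querying successive prefixes until one is dependent. A merge only permutes $P$, so the next step has the same $e$. After a deletion, the scan resumes just after $P$. Each element is scanned once, so this costs $n$ queries over the whole run. The scan also detects when the row is independent.
* *Deleting or merging.* Query the interval from the start of the block of $e$ to $e$. If it is dependent, then $a$ is in that block, and we delete $e$ without locating $a$. Otherwise the step is a merge and $a\in P$. Binary search finds $a$ with at most $\lceil\log r\rceil$ more queries.

The number of colours falls from $n$ to $c$, so there are $n-c$ merges. Deleting an element of a circuit of the row preserves the rank of the row. The final row therefore has $r$ elements, and there are $n-r$ deletions. Adding the costs of the scan, the deletions and the merges gives (1). $\square$

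**Example.** Suppose the circuits are $\{1,3,5\}$ and $\{2,4\}$. With bars between blocks, the successive rows are
$$
1|2|3|4|5\;\to\;1|3|24|5\;\to\;1|3|2|5\;\to\;3|2|15\;\to\;2|315\;\to\;2|31 .
$$
The last row is independent, and the colour classes are $\{2,4\}$ and $\{1,3,5\}$.

## 3. Proof of Theorem 2

Let $k=\lceil n/\log n\rceil$. Put $k$ fixed elements into $k$ different parts, and distribute the other elements among these parts arbitrarily. This gives $N=k^{\,n-k}$ distinct partitions of $E$. Each is the component partition of a graphic matroid: take a path with $k$ edges, and replace its $i$th edge by parallel edges labelled by the $i$th part.

Run the algorithm on one of these $N$ matroids, chosen uniformly at random, and put
$$
q=\log(N/n)=(n-k)\log k-\log n=(1-o(1))\,n\log n .
$$
Once its random bits are fixed, the algorithm is a binary decision tree. The tree has at most $2^q$ leaves of depth at most $q$, and each leaf is correct for at most one of the $N$ inputs. Averaging over the random bits gives
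$$
p\;\le\;\Pr[\text{correct}]\;\le\;\frac{2^q}{N}+\Pr[\text{more than } q \text{ queries}].
$$
Since $2^q/N=1/n$, the last probability is at least $p-1/n$. The same then holds for some fixed input. $\square$

**Sharpness.** The bound (1) is at most $n\log n+4n$. So for every fixed success probability $p>0$, the optimal worst-case number of queries is $(1+o(1))\,n\log n$. The optimal worst-case expected number is $(p+o(1))\,n\log n$. It is attained by running the algorithm of Theorem 1 with probability $p$ and otherwise returning an arbitrary partition.
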